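\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\wt}{\widetilde}
\newcommand{\w}{\mathrm{w}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sJ}{\mathscr{J}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Fix}{Fix}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Remainder estimates on Zoll manifolds]{Power-saving remainders for the spectral function on Zoll manifolds}
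\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a closed, connected manifold of dimension $n$ with periodic geodesic flow, and let $\Pi_\ell$ be the projector onto the cluster of Laplace frequencies near $\nu_\ell$. Canzani, Galkowski and Keeler proved that an average of several consecutive $\Pi_\ell$ has Bessel asymptotics, with relative error $o(1)$, near points that satisfy a hypothesis on geodesic loops. We treat a single cluster and assume nothing about loops. The relative error is $O(\nu_\ell^{-1/2})$ locally uniformly outside a compact set of dimension at most $n-1$, and also in mean square over $M$. For several classes of Zoll manifolds, including all real analytic ones of odd dimension, we obtain a power saving uniformly on $M$. We also find the optimal remainder for the number of eigenvalues in a cluster. Reversible Finsler examples show that periodicity alone neither removes the exceptional set nor improves its dimension or the exponent $1/2$.
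\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $n\ge2$. For $I\subset\R$, let $\Pi_I$ be the spectral projector of $\sqrt{-\Delta_g}$ on $I$ and let $\mathcal N(I)$ be its rank. The remainder $O(\lambda^{n-1})$ in the Weyl law \cite{Ho68} is too large to determine these objects when $I$ has bounded length. Their behavior on such windows depends on the geodesic flow $\Phi_t$.

As in \cite{CGK25}, we call $(M,g)$ a \emph{Zoll manifold} if $\Phi_t$ is periodic, and write $T$ for the minimal common period. Individual geodesics may close up or cross themselves before time $T$. Both happen on lens spaces. The spectrum of $\sqrt{-\Delta_g}$ then consists of clusters of width $O(\nu_\ell^{-1})$ around the points
\[
\nu_\ell=\frac{2\pi}{T}\Big(\ell+\frac{\mathfrak a}{4}\Big),
\]
where $\mathfrak a$ is a Maslov index \cite{DG75,We77,CV79}. Thus there is $C_0>0$ such that, for large $\ell$,
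\[
\Pi_\ell:=\Pi_{[\nu_\ell-\w,\nu_\ell+\w]},\qquad \mathcal N_\ell:=\mathcal N([\nu_\ell-\w,\nu_\ell+\w])
\]
do not depend on $\w\in[C_0\nu_\ell^{-1},\frac{2\pi}{T}-C_0\nu_\ell^{-1}]$. All statements below concern large $\ell$.

Some of our results use the following condition on the universal cover $\wt M$:
\begin{equation}\tag{B}\label{e:B}
\text{all geodesics of $\wt M$ have the same least period $\wt T$.}
\end{equation}
Berger conjectured that every Zoll manifold satisfies \eqref{e:B}. This is a theorem when $\wt M$ is a homotopy sphere, due to Gromoll--Grove \cite{GG81} for $n=2$, Dittmer \cite{Di26} for $n=3$, and Radeschi--Wilking \cite{RW17} for $n\ge4$. In particular, \eqref{e:B} holds whenever $n$ is odd or $n=2$. It does not exclude self-intersections.

Canzani, Galkowski and Keeler \cite[Theorem 1]{CGK25} computed $\mathcal N_\ell+\dots+\mathcal N_{\ell+N-1}$ up to $o(\nu_\ell^{n-1})$ when $N$ is large enough, and asked whether $N=1$ suffices on a connected manifold. It does, with a smaller remainder.

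\begin{thm}\label{t:count}
Let $(M,g)$ be a connected Zoll manifold of dimension $n\ge2$. There is an integer $q\geq1$ such that $\mathcal N_\ell$ is a polynomial in $\ell$ on each residue class modulo $q$, and
\begin{equation}\label{e:count}
\mathcal N_\ell=\frac{2\pi}{T}(2\pi)^{-n}\vol(\Sph^{n-1})\vol_g(M)\,\nu_\ell^{n-1}+O(\nu_\ell^{n-2}).
\end{equation}
If \eqref{e:B} holds and $n\ne3$, the remainder is $O(\nu_\ell^{n-3})$.
\end{thm}

The first bound is attained on $\Sph^3/\Z_3$, and the second on $\Sph^n$ for $n\ge4$. When all geodesics of $M$ itself have the same least period, Theorem~\ref{t:count} is due to Colin de Verdi\`ere \cite{CV79}. We follow his argument, adding bounds on the dimension of the set of shorter orbits.

Our main result concerns the kernel of $\Pi_\ell$. Define
\[
\sJ_\nu(x,y):=\frac{2\pi}{T}\frac{\nu^{n-1}}{(2\pi)^{n/2}}\frac{J_{\frac{n-2}{2}}(\nu d_g(x,y))}{(\nu d_g(x,y))^{\frac{n-2}{2}}},\qquad R_\ell:=\Pi_\ell-\sJ_{\nu_\ell}.
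\]
Fix an arbitrary integer $k\ge0$, on which constants may depend. For $z\in M$ and $0<r\le r_0:=\inj(M)/8$, we measure the size of a kernel relative to the main term by
\[
\|K_\ell\|_{z,r}:=\max_{|\alpha|\le k}\ \sup_{x,y\in B(z,r)}\nu_\ell^{1-n-|\alpha|}\,|\partial_{x,y}^\alpha K_\ell(x,y)|,
\]
with derivatives taken in normal coordinates at $z$.

Canzani and Hanin \cite{CH15,CH18} proved Bessel asymptotics at non self-focal points of any manifold. They conjectured in \cite[\S1.3]{CH15} that the same asymptotics hold for each cluster of a Zoll manifold. When all geodesics are simple and of length $T$, Zelditch \cite{Ze97} had obtained a full expansion on the diagonal. The most general published result is \cite[Theorem 2]{CGK25}. Its hypothesis is, roughly, that outside a null set of directions the loops at $z$ have lengths that are rational multiples of $T$ with denominator at most $N$. Its conclusion is
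\begin{equation}\label{e:CGK}
\lim_{r\to0}\limsup_{\ell\to\infty}\Big\|\frac1N\sum_{j=0}^{N-1}\Pi_{\ell+j}-\sJ_{\nu_\ell}\Big\|_{z,r}=0 .
\end{equation}

A \emph{subperiodic loop} at $z$ is a geodesic from $z$ to $z$ of length $t\in(0,T)$. Its \emph{multiplicity} is the dimension of the space of Jacobi fields that vanish at both ends. Let $m(z)\le n-1$ be the largest multiplicity of a subperiodic loop at $z$, with $m(z)=0$ if there is none, and put
\[
E:=\{z\in M:\ m(z)=n-1\}.
\]

\begin{thm}\label{t:main}
Let $(M,g)$ be any connected Zoll manifold of dimension $n\ge2$.
\begin{enumerate}
\item[(i)] The set $E$ is compact and has Hausdorff dimension at most $n-1$.
\item[(ii)] For every $z\in M$ there are $r,C>0$ such that
\[
\|R_\ell\|_{z,r}\le C\big(\nu_\ell^{-2}+\nu_\ell^{-(n-1-m(z))/2}\big).
\]
In particular, $\|R_\ell\|_{z,r}=O(\nu_\ell^{-1/2})$ for $z\notin E$.
\item[(iii)] There is $C>0$ such that, for all $0<r\le r_0$,
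\[
\int_M\|R_\ell\|_{z,r}^2\,dz\le C\,(r+\nu_\ell^{-1}).
\]
\end{enumerate}
\end{thm}

So on every connected Zoll manifold, \eqref{e:CGK} holds on an open set of full measure with $N=1$, on balls of fixed radius, and with a power saving. In many cases a power saving holds everywhere.

\begin{thm}\label{t:uniform}
Let $(M,g)$ be a connected Zoll manifold satisfying \eqref{e:B}. In each of the following cases there are $r,C,\sigma>0$ such that $\sup_{z\in M}\|R_\ell\|_{z,r}\le C\nu_\ell^{-\sigma}$.
\begin{enumerate}
\item[(a)] $n=2$, or $\pi_1(M)$ has even order, or $\wt M$ is not a homotopy sphere. Here $E=\emptyset$, and one can take $\sigma=\min(2,\frac{n-1}2)$, except that we take $\sigma=1$ if $\wt M$ has the cohomology ring of $\C P^2$.
\item[(b)] $(M,g)$ is real analytic.
\end{enumerate}
\end{thm}

The exponent $\min(2,\frac{n-1}2)$ is attained on the round sphere in every dimension.

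The quotient $\Pi_\ell/\mathcal N_\ell$ is the covariance kernel of the monochromatic random wave built from one cluster. Dividing the estimates above by \eqref{e:count} gives a quantitative form of \cite[Conjecture 1.1]{CGK25} on $M\setminus E$.

\begin{cor}
On a connected Zoll manifold, every $z\notin E$ has a neighborhood on which
\[
\frac{\Pi_\ell(x,y)}{\mathcal N_\ell}=\frac{(2\pi)^{n/2}}{\vol(S^*M)}\frac{J_{\frac{n-2}{2}}(\nu_\ell d_g(x,y))}{(\nu_\ell d_g(x,y))^{\frac{n-2}{2}}}+O(\nu_\ell^{-1/2}).
\]
Each derivative of the error costs one factor of $\nu_\ell$.
\end{cor}

One would like \eqref{e:CGK} to hold at every point of every connected Zoll manifold. We show that this does not follow from periodicity, even together with reversibility and convexity.

Call a self-adjoint classical operator $A\in\Psi^1(M)$ \emph{admissible} if it has three properties.
\begin{itemize}
\item Its principal symbol $p$ is dual to a reversible Finsler metric: $p>0$, $p(x,-\xi)=p(x,\xi)$ and $\partial_\xi^2(p^2)>0$.
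\item The Hamiltonian flow of $p$ is periodic, with minimal common period $T$.
\item Its spectrum lies in an arithmetic progression $\{\nu_\ell\}$ of step $2\pi/T$.
\end{itemize}
Loops, multiplicities and $E$ are defined for $A$ as before. The part of the $\ell$-th spectral projector of $A$ that comes from subperiodic loops is
\begin{equation}\label{e:Bdef}
\sB_\ell:=\frac1T\int_0^T\chi_1(t)e^{it(\nu_\ell-A)}\,dt,
\end{equation}
where $\chi_1\in C_c^\infty((0,T))$ equals $1$ near the lengths of these loops. In this setting, \eqref{e:CGK} corresponds to the negligibility of $\sum_{j<N}\sB_{\ell+j}$. We prove Theorem~\ref{t:main}, with $\sB_\ell$ in place of $R_\ell$, for all admissible operators (Proposition~\ref{p:loops}). In that class it is sharp.

\begin{thm}\label{t:sharp}
For every odd $n\ge3$ there are admissible operators $A_1,A_2$ on an $n$-dimensional lens space with the following properties.
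\begin{enumerate}
\item[(a)] For $A_1$, the set $E$ contains a piece of hypersurface $H$. For almost every $z\in H$, every $N\ge1$ and every $r>0$,
\[
\liminf_{\ell\to\infty}\Big\|\sum_{j=0}^{N-1}\sB_{\ell+j}\Big\|_{z,r}>0 .
\]
Moreover, $\liminf_{\ell}\int_M\|\sB_\ell\|_{z,r}^2\,dz\ge cr$ for some $c>0$ and all small $r$.
\item[(b)] For $A_2$, there is a nonempty open set $U\subset M\setminus E$ such that $\liminf_\ell\nu_\ell^{1/2}\|\sB_\ell\|_{z,r}>0$ for all $z\in U$ and $r>0$.
\end{enumerate}
\end{thm}

These are Finsler examples, and we do not know whether $E$ can be nonempty for a Riemannian metric. Under \eqref{e:B}, the validity of \eqref{e:CGK} at every point is left open only for non-analytic metrics on homotopy spheres of dimension $n\ge3$ and on their quotients by groups of odd order.

\subsection{Comments on the proof}
The argument of \cite{CGK25} is Tauberian. We instead use the exactly periodic operator of \cite{CV79}, as Zelditch did in \cite{Ze97}. Then $\Pi_\ell$ is an integral over one period, and a loop of multiplicity $m$ contributes an oscillatory integral with $m$ phase variables, of size $O(\nu_\ell^{(n-1+m)/2})$. Only $m=n-1$ can affect the leading term, in agreement with Safarov's theory of focal points \cite{SV97}.

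The main new point is Lemma~\ref{l:trans}. It shows that when $m=n-1$, the phase has a nonzero mixed derivative in a direction tangent to the diagonal. This gives the dimension bound through Sard's theorem. It gives the mean square bound through a discrete form of H\"ormander's $L^2$ argument for oscillatory integrals \cite{Ho73}.

\subsection{Organization of the paper}
Section~\ref{s:loops} describes the flow and the propagator near a subperiodic loop. Section~\ref{s:local} treats times near multiples of $T$, and Section~\ref{s:contrib} treats the remaining times. Section~\ref{s:cover} collects the consequences of \eqref{e:B}. Theorems~\ref{t:count}--\ref{t:uniform} are proved in Section~\ref{s:proofs}, and Theorem~\ref{t:sharp} in Section~\ref{s:sharp}.

\section{Microlocal structure near subperiodic loops}\label{s:loops}

Let $A$ be admissible, with symbol $p$ and flow $\Phi_t$. The manifold $\Sigma=\{p=1\}$ is connected. Let $\pr:\Sigma\to M$ be the projection, and call vectors in $\ker d\pr$ vertical. The contact form $\xi\cdot dx$ is preserved by $\Phi_t$, equals $1$ on the generator $H_p$, and vanishes on vertical vectors. Its kernel $\mathcal H$ is a symplectic bundle in which the vertical spaces are Lagrangian. Since $p$ is even, $\Phi_t(-\rho)=-\Phi_{-t}(\rho)$.

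Define
\[
F:\R\times\Sigma\to M\times M,\qquad F(t,\rho)=(\pr\Phi_t\rho,\pr\rho),\qquad m(t,\rho)=\dim\ker dF(t,\rho).
\]
A vector $(\dot t,w)$ lies in $\ker dF$ when $w$ and $d\Phi_tw+\dot tH_p$ are both vertical. Applying the contact form gives $\dot t=0$. Hence $m(t,\rho)\le n-1$ is the usual multiplicity of conjugacy. It is upper semicontinuous.

The subperiodic loops at $z$ are the pairs $(t,\rho)\in(0,T)\times\Sigma$ with $F(t,\rho)=(z,z)$. Short geodesics are not loops, and $(T-t,\Phi_t\rho)$ is a loop whenever $(t,\rho)$ is. The set of all subperiodic loops is therefore compact.

\begin{lem}\label{l:fix}
The set $\Fix(\Phi_t)\subset\Sigma$ is nonempty for only finitely many $t\in(0,T)$, all in $T\mathbb Q$. For these $t$, it is a finite disjoint union of closed submanifolds of odd dimension at most $2n-3$, with tangent spaces $\ker(d\Phi_t-I)$. At a fixed point, the kernel and the range of $(d\Phi_t-I)|_{\mathcal H}$ are symplectic, and the range is nonzero.
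\end{lem}

\begin{proof}
Least periods have the form $T/j$ and are bounded below, which proves the first claim. By averaging, choose a metric on $\Sigma$ for which every $\Phi_t$ is an isometry. The fixed set of an isometry is a disjoint union of closed submanifolds with the stated tangent spaces. None of them is open, because $\Sigma$ is connected and $\Phi_t\ne\mathrm{id}$.

At a fixed point, $d\Phi_t$ fixes $H_p$ and acts on $\mathcal H$ as a symplectic map of finite order. So the kernel and range of $(d\Phi_t-I)|_{\mathcal H}$ are complementary and symplectically orthogonal. Both are therefore symplectic, and the remaining claims follow.
\end{proof}

\begin{lem}\label{l:trans}
Let $(t,\rho)$ be a subperiodic loop at $z$ with $m(t,\rho)=n-1$. Then the range of $dF(t,\rho)$ does not contain the diagonal of $T_zM\times T_zM$.
\end{lem}

\begin{proof}
The range has dimension $n+1$. If it contained the diagonal, its image under $(u,v)\mapsto u-v$ would be a line. We exhibit two independent vectors in that image.

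Let $v_0$ and $v_1$ be the initial and final velocities of the loop. Then $dF(\partial_t)=(v_1,0)$ and $dF(H_p-\partial_t)=(0,v_0)$. So we are done unless $v_0$ and $v_1$ are parallel. Since $p$ is even and strongly convex, in that case $\Phi_t\rho=\pm\rho$.

If $\Phi_t\rho=-\rho$, then $\Phi_{t/2}\rho=\Phi_{-t/2}(-\rho)=-\Phi_{t/2}\rho$, which is impossible. If $\Phi_t\rho=\rho$, then by Lemma~\ref{l:fix} the range of $(d\Phi_t-I)|_{\mathcal H}$ is nonzero and symplectic, so it is not contained in the vertical space. Thus $u=d\pr(d\Phi_tw-w)\ne0$ for some $w\in\mathcal H$. The covector $\rho$ vanishes on $u$ and equals $1$ on $v_1$. Hence $u$ and $v_1$ are independent.
\end{proof}

Next we record the standard reduction to the least number of phase variables.

\begin{lem}\label{l:normal}
Let $(t_0,\rho_0)\in\R\times\Sigma$ and $m=m(t_0,\rho_0)$. There is a real function $\phi(x,y,\theta)$, defined near the base point $(F(t_0,\rho_0),0)\in M\times M\times\R^m$, with the following properties.
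\begin{enumerate}
\item The differentials $d\partial_{\theta_j}\phi$ are independent. The formulas $t=\phi$ and $\rho=(y,-\phi'_y)$ identify $\{\phi'_\theta=0\}$ with a neighborhood of $(t_0,\rho_0)$. On this set, $\Phi_t\rho=(x,\phi'_x)$ and $m(t,\rho)=\dim\ker\phi''_{\theta\theta}$.
\item Let $\chi\in C_c^\infty(\R)$, let $B\in\Psi^0(M)$ be classical, and suppose that $\supp\chi\times(\WF(B)\cap\Sigma)$ lies in a small enough neighborhood $W$ of $(t_0,\rho_0)$. Then
\begin{equation}\label{e:normal}
\int\chi(t)e^{it\nu}(e^{-itA}B)(x,y)\,dt=\nu^{\frac{n-1+m}2}\int_{\R^m}e^{i\nu\phi(x,y,\theta)}a(x,y,\theta;\nu)\,d\theta+O_{C^\infty}(\nu^{-\infty}).
\end{equation}
Here $a=a_0+O_{C^\infty}(\nu^{-1})$, and the support of $a$ shrinks to the base point as $W$ shrinks. If $\chi(t_0)\ne0$ and $B$ is elliptic at $\rho_0$, then $a_0\ne0$ at the base point.
\end{enumerate}
\end{lem}

\begin{proof}
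The propagator $e^{-itA}$ is an elliptic Fourier integral operator associated with $\Phi_t$ \cite{DG75}. By \cite[Proposition 25.3.3]{Ho85}, in suitable coordinates and for $t$ near $t_0$,
\[
(e^{-itA}B)(x,y)=\int_{\R^n}e^{i(S(t,x,\eta)-y\cdot\eta)}b(t,x,y,\eta)\,d\eta\mod C^\infty .
\]
Here $S$ is a homogeneous generating function of $\Phi_t$, with $\partial_tS=-p(x,S'_x)$, and $b$ is a classical symbol of order $0$ with small conic support.

Replace $\eta$ by $\nu\eta$. The left side of \eqref{e:normal} becomes $\nu^n$ times an integral in $(t,\eta)$ with phase $\nu\wt\phi$, where $\wt\phi=t+S-y\cdot\eta$. Integration by parts in $t$ localizes it to any neighborhood of $\{p(x,S'_x)=1\}$.

The critical set of $\wt\phi$ is given by the independent equations $p(x,S'_x)=1$ and $y=S'_\eta$. It is parametrized by $(t,\rho)$ with $\rho=(y,\eta)$, and on it $\wt\phi=t$ by Euler's identity. Its projection to $(x,y)$ is $F$. Hence the Hessian of $\wt\phi$ in $(t,\eta)$ has corank $m(t,\rho)$.

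After an affine change of the $n+1$ variables $(t,\eta)$, apply stationary phase in $n+1-m$ of them and call the others $\theta$. The resulting power of $\nu$ is $n-\frac{n+1-m}2=\frac{n-1+m}2$.
\end{proof}

Suppose that $(t_0,\rho_0)$ is a subperiodic loop with $m=n-1$, and use the same coordinates for $x$ and $y$. At the base point $\phi''_{\theta\theta}=0$, so the range of $dF$ is $\{(u,v):\phi''_{\theta x}u+\phi''_{\theta y}v=0\}$. Lemma~\ref{l:trans} says that $\phi''_{\theta x}+\phi''_{\theta y}\ne0$. After relabeling the variables, there is a convex neighborhood of the base point on which
\begin{equation}\label{e:mixed}
|(\partial_{x_1}+\partial_{y_1})\partial_{\theta_1}\phi|\ge c>0 .
\end{equation}

\section{Analysis of the projector near multiples of the period}\label{s:local}

Let $(M,g)$ be a connected Zoll manifold and $P=\sqrt{-\Delta_g}$. By \cite{DG75}, $e^{-iT(P-\nu_0)}-I\in\Psi^{-1}(M)$. Taking a logarithm, Colin de Verdi\`ere \cite{CV79} obtains a self-adjoint classical $Q\in\Psi^{-1}(M)$ that commutes with $P$ and for which $A=P+Q$ has spectrum in $\{\nu_\ell\}$. This uses only that $T$ is a common period. After a finite rank change, $A$ is positive.

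The operator $A$ is admissible, and $\Pi_\ell$ is the projector onto $\ker(A-\nu_\ell)$ for large $\ell$. Choose $\chi_0\in C_c^\infty((-4r_0,4r_0))$ equal to $1$ near $[-2r_0,2r_0]$. On $[0,T]$ put $\chi_1(t)=1-\chi_0(t)-\chi_0(t-T)$. Since $e^{it(\nu_\ell-A)}$ is $T$-periodic with mean $\Pi_\ell$,
\begin{equation}\label{e:split}
\Pi_\ell=\sA_\ell+\sB_\ell,\qquad \sA_\ell:=\frac1T\int\chi_0(t)e^{it(\nu_\ell-A)}\,dt,
\end{equation}
with $\sB_\ell$ as in \eqref{e:Bdef}. Let $\Theta(x,y)$ be the volume density at $x$ in normal coordinates centered at $y$.

\begin{prop}\label{p:local}
For $d=d_g(x,y)\le2r_0$ and $\nu=\nu_\ell$,
\begin{equation}\label{e:local}
|\partial_{x,y}^\alpha(\sA_\ell-\Theta^{-1/2}\sJ_\nu)|\le C_\alpha\nu^{n-3+|\alpha|}(1+\nu d)^{\frac{3-n}2}.
\end{equation}
Consequently, $\|\sA_\ell-\sJ_\nu\|_{z,r_0}\le C(\nu^{-2}+\nu^{-\frac{n-1}2})$ uniformly in $z$.
\end{prop}

\begin{proof}
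Let $v\in\R^n$ represent $\exp_y^{-1}x$ in a local orthonormal frame. By the parametrix of Canzani--Hanin \cite[Proposition 8]{CH15}, for $|t|<\inj(M)$ the kernel of $e^{-itP}$ is, up to a smooth function, an oscillatory integral with phase $v\cdot\xi-t|\xi|$ and amplitude $(2\pi)^{-n}\Theta^{-1/2}(1+b_1)$. Here $b_1\in S^{-1}$ vanishes at $t=0$.

We also have $e^{-itA}=e^{-itP}(I+tQ_t)$, where $Q_t=-i\int_0^1Qe^{-istQ}ds$ is a smooth family in $\Psi^{-1}(M)$. Therefore, modulo smooth kernels,
\[
e^{-itA}(x,y)=\frac1{(2\pi)^n}\int_{\R^n}e^{i(v\cdot\xi-t|\xi|)}\big(\Theta^{-1/2}+t\,b(t,x,y,\xi)\big)\,d\xi,\qquad b\in S^{-1}.
\]
We may assume that $b=0$ for $|\xi|\le1$. Smooth kernels contribute $O(\nu^{-\infty})$ to $\sA_\ell$.

Write $\xi=s\omega$ with $|\omega|=1$, and recall that
\[
\sJ_s=\frac{2\pi}T\frac{s^{n-1}}{(2\pi)^n}\int_{\Sph^{n-1}}e^{isv\cdot\omega}\,d\omega .
\]
The first part of the amplitude contributes $\Theta^{-1/2}\int_0^\infty\check\chi_0(\nu-s)\sJ_s\,ds$, where $\check\chi_0(s)=\frac1{2\pi}\int\chi_0(t)e^{its}dt$. Extending the integral to $s\in\R$ costs $O(\nu^{-\infty})$. The Fourier transform of $s\mapsto\sJ_s$ is supported in $[-d,d]$, and $\chi_0=1$ near this interval. So the extended integral equals $\sJ_\nu$ exactly.

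For the second part, put $G(t,s)=s^{n-1}\int_{\Sph^{n-1}}e^{isv\cdot\omega}b(t,x,y,s\omega)\,d\omega$. Since $te^{it(\nu-s)}=i\partial_se^{it(\nu-s)}$, its contribution is a constant multiple of
\[
\iint\chi_0(t)e^{it(\nu-s)}\partial_sG(t,s)\,dt\,ds .
\]
Stationary phase on $\Sph^{n-1}$ gives
\[
|\partial_t^j\partial_{x,y}^\alpha\partial_sG|\le Cs^{n-3+|\alpha|}(1+sd)^{1-\frac{n-1}2}.
\]
Integration by parts in $t$ gains any power of $(1+|\nu-s|)^{-1}$, and \eqref{e:local} follows.

Finally, $\Theta^{-1/2}-1=O(d^2)$, so its derivatives of order $j$ are $O(\nu^{j-2}(1+\nu d)^2)$. Also $|\partial^\alpha\sJ_\nu|\le C\nu^{n-1+|\alpha|}(1+\nu d)^{-\frac{n-1}2}$. Hence
\[
|\partial^\alpha(\sA_\ell-\sJ_\nu)|\le C\nu^{n-3+|\alpha|}(1+\nu d)^{\frac{5-n}2}\le C\nu^{|\alpha|}\big(\nu^{n-3}+\nu^{\frac{n-1}2}\big).\qedhere
\]
\end{proof}

\section{Estimates for the contribution of subperiodic loops}\label{s:contrib}

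\begin{prop}\label{p:loops}
Let $A$ be admissible.
\begin{enumerate}
\item[(i)] The set $E$ is compact and has Hausdorff dimension at most $n-1$.
\item[(ii)] For each $z$ there is $r>0$ with $\|\sB_\ell\|_{z,r}=O(\nu_\ell^{-(n-1-m(z))/2})$.
\item[(iii)] For $0<r\le r_0$, $\int_M\|\sB_\ell\|_{z,r}^2\,dz\le C(r+\nu_\ell^{-1})$.
\end{enumerate}
\end{prop}

Write $\nu=\nu_\ell$. Assign to each point of $\supp\chi_1\times\Sigma$ a neighborhood $W$ as in Lemma~\ref{l:normal}, as small as we like. Fine partitions of unity in $t$ and $\rho$ then express $\sB_\ell$ as a finite sum of terms \eqref{e:normal}. We call these terms \emph{pieces}, and we call $(t_0,\rho_0)$ the center of the piece. The operator $\nu^{-|\alpha|}\partial_{x,y}^\alpha$ changes only the amplitude of a piece, so it suffices to treat $k=0$. A piece whose center has multiplicity $m$ satisfies
\begin{equation}\label{e:trivial}
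\|\,\cdot\,\|_{z,r}\le C\nu^{-(n-1-m)/2}\le C
\end{equation}
uniformly in $z$ and $r$.

\begin{proof}[Proof of (i)]
The subperiodic loops of multiplicity $n-1$ form a compact set, so $E$ is compact. Near one such loop, \eqref{e:mixed} shows that
\[
Z=\{(x,\theta):\partial_{\theta_1}\phi(x,x,\theta)=0\}
\]
is a smooth manifold of dimension $2n-2$. Nearby loops of multiplicity $n-1$ correspond to points of $Z$ at which $\phi''_{\theta\theta}=0$. At these points all $n-1$ directions in $\theta$ are tangent to $Z$. Hence the projection $(x,\theta)\mapsto x$ of $Z$ has rank $n-1$ there.

By the Sard--Federer theorem \cite[3.4.3]{Fe69}, a $C^\infty$ map sends the set where its rank is at most $n-1$ to a set of Hausdorff dimension at most $n-1$. Finitely many such images cover $E$.
\end{proof}

\begin{proof}[Proof of (ii)]
If a center is not a loop at $z$, choose $W$ so small that the amplitude vanishes near $x=y=z$. Every other center has $m\le m(z)$, and \eqref{e:trivial} applies.
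\end{proof}

\begin{proof}[Proof of (iii)]
By \eqref{e:trivial} and monotonicity in $r$, we may assume $\nu^{-1}\le r\le r_1$ for a small fixed $r_1$. Pieces whose centers are not loops can then be made $O(\nu^{-\infty})$ for $d_g(x,y)\le2r_1$. Pieces with $m\le n-2$ contribute $O(\nu^{-1})$ by \eqref{e:trivial}. It remains to consider
\[
I(x,y)=\int_{\R^{n-1}}e^{i\nu\phi(x,y,\theta)}a(x,y,\theta;\nu)\,d\theta,
\]
where $a$ is supported in a product of boxes $V\times V\times V'$ on which \eqref{e:mixed} holds.

For $j=(j_1,j')\in\Z\times\Z^{n-1}$, let $M_j$ be the supremum of $|I(x,y)|$ over $|x-rj|,|y-rj|\le C_1r$. If the constant $C_1$ is large enough, then
\[
\int_M\sup_{x,y\in B(z,r)}|I(x,y)|^2\,dz\le Cr^n\sum_jM_j^2 .
\]
Only $O(r^{1-n})$ values of $j'$ contribute. So it suffices to prove, for each fixed $j'$, that
\begin{equation}\label{e:row}
\sum_{j_1}M_{(j_1,j')}^2\le C .
\end{equation}

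We drop $j'$ from the notation and discard the indices with $M_j=0$. Choose points $x_j,y_j$ in the range defining $M_j$ with $|I(x_j,y_j)|\ge M_j/2$. Set
\[
\phi_j=\phi(x_j,y_j,\cdot),\qquad e_j=e^{i\nu\phi_j}a(x_j,y_j,\cdot\,;\nu)\in L^2(V').
\]
The vector $(x_i,y_i)-(x_j,y_j)$ equals $r(i-j)(\partial_{x_1}+\partial_{y_1})+O(r)$. By \eqref{e:mixed} and the mean value theorem, there is $C_2$ such that for $|i-j|\ge C_2$,
\[
|\partial_{\theta_1}(\phi_i-\phi_j)|\ge\tfrac c2\,r|i-j|,\qquad |\partial_\theta^\beta(\phi_i-\phi_j)|\le C_\beta\,r|i-j| .
\]
Integrate by parts twice in $\theta_1$ and use $\nu r\ge1$. Together with the trivial bound for $|i-j|<C_2$, this gives
\[
|\langle e_i,e_j\rangle|\le C(1+|i-j|)^{-2}.
\]
By Schur's test, the Gram matrix of the $e_j$ is bounded on $\ell^2$, uniformly in $r$, $\nu$ and $j'$. Hence $\sum_j|\langle e_j,f\rangle|^2\le C\|f\|^2$ for all $f\in L^2(V')$. Taking $f=1$ proves \eqref{e:row}.
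\end{proof}

For analytic metrics we can also treat the points of $E$.

\begin{prop}\label{p:analytic}
Let $(M,g)$ be a real analytic Zoll manifold. Suppose that there are no $z\in M$ and $t_0\in(0,T)$ for which all geodesics from $z$ return to $z$ at time $t_0$. Then $\sup_z\|\sB_\ell\|_{z,r}=O(\nu_\ell^{-\sigma})$ for some $r,\sigma>0$.
\end{prop}

\begin{proof}
As above, we need only consider a piece centered at a loop $(t_0,\rho_0)$ at $z$ with $m=n-1$. We claim that $\phi(z,z,\theta)-t_0$ is not flat at $\theta=0$.

Suppose that it is. At the base point $\phi''_{\theta\theta}=0$, so the derivative of $\phi'_\theta$ in $(x,y)$ is onto. The implicit function theorem gives a smooth solution of $\phi'_\theta(x(\theta),y(\theta),\theta)=0$ with
\[
(x(\theta),y(\theta))=(z,z)+O(|\theta|^\infty).
\]
The corresponding map $\theta\mapsto(t(\theta),\rho(\theta))$ is an immersion. By Lemma~\ref{l:normal}, $t(\theta)=t_0+O(|\theta|^\infty)$. Hence, up to $O(|\theta|^\infty)$, the map $\rho(\theta)$ is a local parametrization of $S_z^*M$ along which $\pr\Phi_{t_0}$ equals $z$.

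So all derivatives of the analytic map $\pr\Phi_{t_0}:S_z^*M\to M$ vanish at $\rho_0$. Since $S_z^*M$ is connected, this map is constant, contrary to the hypothesis. The claim follows.

After a rotation in $\theta$, we thus have $\partial_{\theta_1}^j\phi\ne0$ near the base point for some $j\ge3$. For small $W$, van der Corput's lemma \cite[Chapter VIII]{St93} bounds the integral in \eqref{e:normal} by $C\nu^{-1/j}$, uniformly in $x$ and $y$. Since there are finitely many pieces, the proposition follows.
\end{proof}

\section{Conjugate points on the universal cover}\label{s:cover}

Throughout this section, $(M,g)$ is a connected Zoll manifold satisfying \eqref{e:B}. We use the Bott--Samelson theorem in the following form; see \cite[Chapter 7]{Be78}, \cite{RW17} and \cite[Section 2]{MS18}. The cover $\wt M$ is compact. It is either a homotopy sphere or has the integral cohomology ring of $\C P^j$ or $\mathbb HP^j$ with $j\ge2$, or of $\mathbb OP^2$. The Morse index $\mathfrak i$ of its prime closed geodesics is $n-1$, $1$, $3$ or $7$, respectively.

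The index with fixed endpoints is at most $\mathfrak i$. By the Morse index theorem,
\begin{equation}\label{e:index}
\sum_{0<t<\wt T}m(t,\rho)\le\mathfrak i\qquad\text{for every }\rho .
\end{equation}
Note that $T\le\wt T$. In the projective cases $n\ge\mathfrak i+5$, except for the model $\C P^2$.

The next lemma is closely related to the rigidity theorem of Lin and Schmidt \cite{LS17}. We give a direct proof. Isometries act on $S^*\wt M$ by their lifts, which commute with $\Phi_t$.

\begin{lem}\label{l:inv}
If $\wt M$ is a homotopy sphere and $\gamma$ is an isometric involution of $\wt M$ without fixed points, then $\gamma=\Phi_{\wt T/2}$ on $S^*\wt M$.
\end{lem}

\begin{proof}
Let $L=\min_xd(x,\gamma x)$. A segment realizing the minimum extends to a geodesic $c$ with $c(s+L)=\gamma c(s)$. Then $2L$ is a multiple of $\wt T$. A minimizing segment has length at most $\wt T/2$, so $L=\wt T/2$.

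Split the $\wt T$-periodic normal fields along $c$ into the spaces
\[
V_\pm=\{X:X(s+L)=\pm d\gamma\,X(s)\}.
\]
They are orthogonal for the index form $\mathcal I$. By the choice of $L$, we have $\mathcal I\ge0$ on $V_+$. Hence $\mathcal I$ is negative definite on a subspace $V_0\subset V_-$ of dimension $n-1$.

Suppose that $V_-$ contains a Jacobi field $J$ with $J(s_0)\ne0$. By counting dimensions, some nonzero $X=Y+aJ$ with $Y\in V_0$ vanishes at $s_0$. Then $Y\ne0$, so $\mathcal I(X)=\mathcal I(Y)<0$. But $X$ vanishes at $s_0$ and $s_0+L$, and both arcs of $c$ between these parameters are minimizing. This forces $\mathcal I(X)\ge0$, a contradiction.

All normal Jacobi fields are $\wt T$-periodic, so they all lie in $V_+$. Thus the involution $\gamma\Phi_L$ of the connected manifold $S^*\wt M$ has a fixed point at which its derivative is the identity. It is therefore the identity.
\end{proof}

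\begin{lem}\label{l:mult}
We have $m(z)\le\mathfrak i$ for all $z$. If $n=2$, or if $\wt M$ is a homotopy sphere and $\pi_1(M)$ has even order, then $m(z)=0$ for all $z$. In every case, there are no $z\in M$ and $t_0\in(0,T)$ for which all geodesics from $z$ return to $z$ at time $t_0$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{e:index}. Suppose that $\wt M$ is a homotopy sphere and $\pi_1(M)$ contains an involution. By Lemma~\ref{l:inv}, $T\le\wt T/2$ and $m(\wt T/2,\rho)=n-1$. Then \eqref{e:index} leaves no conjugate points in $(0,T)$. The only other surface is $\Sph^2$, where there are no subperiodic loops \cite{GG81}.

Suppose now that all geodesics from $z$ return at time $t_0\in(0,T)$. Then $m(z)=n-1$, so $\wt M$ is a homotopy sphere and $\pi_1(M)$ has odd order. By connectedness, all geodesics from a lift $\wt z$ reach one point $\gamma\wt z$ at time $t_0$, where $\gamma\in\pi_1(M)$.

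The map $\xi\mapsto\eta(\xi)$ from initial to final directions is an embedding between $(n-1)$-spheres, so it is a diffeomorphism. Reversing geodesics shows that all geodesics from $\gamma\wt z$ reach $\wt z$ at time $t_0$. By equivariance they also reach $\gamma^2\wt z$. So $\gamma^2=1$, and hence $\gamma=1$.

The map $\exp_{\wt z}$ now descends to the sphere obtained by collapsing the boundary of the closed ball of radius $t_0$. It is a local homeomorphism in the open ball, since \eqref{e:index} leaves no conjugate points there. It is also one at the collapsed point, since $\exp_{\wt z}((t_0-s)\xi)=\exp_{\wt z}(-s\eta(\xi))$. We obtain a connected covering of $\wt M$ in which $\wt z$ has at least two preimages. This contradicts simple connectivity.
\end{proof}

\begin{lem}\label{l:codim}
If $n\ne3$ and $0<t<T$, every component of $\Fix(\Phi_t)\subset S^*M$ has dimension at most $2n-5$. For $n=2$ this means that there are none.
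\end{lem}

\begin{proof}
A component is covered by a component $Z$ of $\{\rho\in S^*\wt M:\Phi_t\rho=\gamma\rho\}$ for some $\gamma\in\pi_1(M)$. By \eqref{e:B}, $\gamma\ne1$. This excludes the model $\C P^2$, where every diffeomorphism has a fixed point by the Lefschetz theorem. If $n=2$, then $\gamma$ is an involution, and Lemma~\ref{l:inv} gives $t=\wt T/2\ge T$, a contradiction.

In the other projective cases, $d\Phi_t$ sends vertical vectors tangent to $Z$ to vertical vectors. By \eqref{e:index}, $\dim Z\le n+\mathfrak i\le2n-5$.

Finally, let $\wt M$ be a homotopy sphere with $n\ge4$. By Lemma~\ref{l:fix} we need only exclude $\dim Z=2n-3$. The space $\mathcal G$ of oriented geodesics of $\wt M$ is a closed symplectic manifold, with form $\omega$. Since $H^2(S^*\wt M;\R)=0$, the Gysin sequence gives $H^2(\mathcal G;\R)=\R[\omega]$.

The images of $Z$ and $-Z$ in $\mathcal G$ are closed symplectic submanifolds of codimension two. Their Poincar\'e duals are nonzero multiples of $[\omega]$. Since $[\omega]^2\ne0$, the two submanifolds meet. So there is $\rho$ with $\Phi_t\rho=\gamma\rho=\Phi_{-t}\rho$. Then $t=\wt T/2$ and $\gamma^2=1$. By Lemma~\ref{l:inv}, $t$ is a common period on $M$, which contradicts $t<T$.
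\end{proof}

\section{Proof of the main results}\label{s:proofs}

\subsection{Proof of Theorems~\ref{t:main} and~\ref{t:uniform}}
By \eqref{e:split}, $R_\ell=(\sA_\ell-\sJ_{\nu_\ell})+\sB_\ell$. Theorem~\ref{t:main} now follows from Propositions~\ref{p:local} and~\ref{p:loops}.

In case (a) of Theorem~\ref{t:uniform}, Lemma~\ref{l:mult} leaves three possibilities: $m\equiv0$, or $m\le n-5$, or the model is $\C P^2$ and $m\le1$. The claim follows from Theorem~\ref{t:main}(ii) and the compactness of $M$. Case (b) follows from Propositions~\ref{p:local} and~\ref{p:analytic} and the last part of Lemma~\ref{l:mult}. \qed

\subsection{Proof of Theorem~\ref{t:count}}
By Lemma~\ref{l:fix}, all fixed sets of the flow are clean. The trace formula \cite[Theorem 4.5]{DG75}, applied to $A$, gives
\begin{equation}\label{e:trace}
\tr\sB_\ell\sim\sum_{t,Z}e^{it\nu_\ell}\sum_{j\ge0}c_{t,Z,j}\,\nu_\ell^{\frac{\dim Z-1}2-j}.
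\end{equation}
The outer sum is finite and runs over $t\in(0,T)$ and the components $Z$ of $\Fix(\Phi_t)$. By Lemma~\ref{l:fix}, the exponents are integers at most $n-2$. If \eqref{e:B} holds and $n\neq3$, they are at most $n-3$ by Lemma~\ref{l:codim}.

By \eqref{e:local} with $x=y$, $\tr\sA_\ell$ equals the main term of \eqref{e:count} up to $O(\nu_\ell^{n-3})$. This proves both remainder estimates.

The trace of $\sA_\ell$ also has a full expansion in integer powers of $\nu_\ell$ \cite[Proposition 2.1]{DG75}. Choose $q$ with $qt\in T\Z$ for all $t$ in \eqref{e:trace}. On a residue class modulo $q$, the factors $e^{it\nu_\ell}$ are constant. There, $\mathcal N_\ell$ is a polynomial of degree $n-1$ plus $O(\ell^{-1})$. Its $n$-th difference along the class is an integer that tends to zero, so it vanishes for large $\ell$. Thus $\mathcal N_\ell$ is eventually a polynomial on the class. \qed

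\subsection{Sharpness in constant curvature}
On $\Sph^n$ we have $\nu_\ell=\ell+\frac{n-1}2$ and
\[
\mathcal N_\ell=\frac{2\nu_\ell}{(n-1)!}\prod_{j=1}^{n-2}\Big(\nu_\ell+j-\frac{n-1}2\Big).
\]
For $n\ge4$ the coefficient of $\nu_\ell^{n-3}$ is nonzero. By homogeneity, $|R_\ell(x,x)|\asymp\nu_\ell^{n-3}$.

Also, $\sB_\ell=O(\nu_\ell^{-\infty})$ near the diagonal, and $\Theta=(\sin d/d)^{n-1}\ne1$ for $d>0$. By \eqref{e:local}, the supremum of $|R_\ell|$ over any fixed interval of small positive distances has order $\nu_\ell^{(n-1)/2}$. Hence $\|R_\ell\|_{z,r}\asymp\nu_\ell^{-\min(2,(n-1)/2)}$ for small $r$.

On the quotient of $\Sph^3\subset\C^2$ by the cube roots of unity, $\nu_\ell=\ell+1$ and
\[
\mathcal N_\ell=\nu_\ell\,\#\{0\le j\le\ell:\ 3\mid\ell-2j\}.
\]
When $3\nmid\nu_\ell$, this differs from the main term $\nu_\ell^2/3$ by at least $\nu_\ell/3$.

\section{Proof of Theorem~\ref{t:sharp}}\label{s:sharp}

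\subsection{A lower bound}

\begin{lem}\label{l:lower}
Let $A$ be admissible and let $(t_0,\rho_0)$ be a subperiodic loop at $z$ of multiplicity $m$. Suppose that $\rho_0$ has least period $T$, and that the set of loops at $z$ contains an $m$-dimensional submanifold through $(t_0,\rho_0)$. If $\sum_{j<N}e^{2\pi ijt_0/T}\ne0$, then there is $c>0$ such that, for all $r>0$,
\[
\liminf_{\ell\to\infty}\nu_\ell^{\frac{n-1-m}2}\Big\|\sum_{j=0}^{N-1}\sB_{\ell+j}\Big\|_{z,r}\ge c .
\]
\end{lem}

\begin{proof}
Use coordinates with $z=0$, and write $\rho_0=(0,\xi)$ and $\Phi_{t_0}\rho_0=(0,\eta)$. Let $\phi$ be the phase at $(t_0,\rho_0)$. The given family of loops fills a neighborhood of $\theta=0$ in $\{x=y=0\}$. Hence $\phi(0,0,\theta)=t_0$ on that neighborhood.

Decompose $\sB_\ell$ into pieces so that only one of them is microlocally supported at $(t_0,\rho_0)$. We arrange that this piece has phase $\phi$, and that the $\theta$-support of its amplitude lies in the neighborhood just described.

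Take $f_0,f_1\in C_c^\infty(\R^n;[0,1])$ with small supports and $f_0(\xi)=f_1(\eta)=1$. Take $\zeta\in C_c^\infty(B(z,r);[0,1])$ equal to $1$ near $z$. For a kernel $K$, put
\[
\Lambda(K)=\big[f_1(D/\nu_\ell)\,\zeta K\zeta\,f_0(D/\nu_\ell)\big](0,0).
\]
The convolution kernels of the two multipliers are bounded in $L^1$. So $|\Lambda(K)|\le C\sup_{B(z,r)^2}|K|$, with $C$ independent of $r$ and $\ell$.

The semiclassical wave front relation of a piece consists of pairs $(\Phi_t\rho,\rho)$ with $t\in\supp\chi$ and $\rho\in\WF(B)\cap\Sigma$. Since $\rho_0$ has least period $T$, only the distinguished piece can contain $(\Phi_{t_0}\rho_0,\rho_0)$. So $\Lambda$ is $O(\nu_\ell^{-\infty})$ on all other pieces, provided the supports of $f_0$ and $f_1$ are small. Stationary phase gives
\[
\Lambda(\sB_{\ell+j})=\nu_\ell^{\frac{n-1+m}2}e^{i\nu_{\ell+j}t_0}\Big(\int a_0\,f_1(\phi'_x)f_0(-\phi'_y)\Big|_{x=y=0}\,d\theta+O(\nu_\ell^{-1})\Big).
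\]
The map $\theta\mapsto\phi'_y(0,0,\theta)$ is injective and $a_0(0,0,0)\ne0$. So the integral is nonzero when the support of $f_0$ is small. It does not depend on $r$. Summing over $j$ completes the proof.
\end{proof}

\subsection{A loop on a lens space}
Regard $\Sph^n$ as the unit sphere of $\C^{(n-1)/2}\times\C$. For a large prime $q$, the diagonal map
\[
\gamma=\big(e^{i\pi(1-1/q)},\,e^{2\pi i\lfloor q/4\rfloor/q}\big)
\]
generates a free action of $\Z_q$. Let $M$ be the quotient, and let $p=|\xi|$ be the round symbol.

Let $\mathcal G$ be the symplectic manifold of oriented great circles. The antipodal map acts trivially on $\mathcal G$. So $\gamma^{-1}$ acts there as $O_q:=-\gamma^{-1}$, and $O_q\to O:=(1,i)$ as $q\to\infty$.

Fix a unit vector $e\in\C^{(n-1)/2}$ and put $z_q=(\sqrt{1-1/q}\,e,-iq^{-1/2})$. Then
\[
z_q+\gamma z_q=q^{-1/2}\big((0,1-i)+o(1)\big).
\]
The shortest geodesic from $z_q$ to $\gamma z_q$ projects to a loop in $M$. Its length $t_q$, and its initial and final directions seen at $z_q$, satisfy
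\[
t_q\to\pi,\qquad \xi_q\to(0,e^{-i\pi/4}),\qquad \eta_q\to(0,e^{i\pi/4}).
\]
Let $c_q$ be the great circle through $(z_q,\xi_q)$. Then $O_qc_q$ is the one through $(z_q,\eta_q)$.

Since $\eta_q\ne\pm\xi_q$ and $q$ is prime, no nontrivial power of $\gamma$ preserves the plane of $c_q$. So the $q$ translates of $c_q$ and their reverses are $2q$ distinct orbits. In particular, $c_q$ and all nearby orbits have least period $T=2\pi$ in $M$.

\subsection{Two return maps}
Choose normal coordinates at $z_q$ that converge as $q\to\infty$, with $x_1+ix_2$ corresponding in the limit to the last factor $\C$. For small $\kappa\ge0$, consider the Lagrangian submanifold
\[
\mathcal L_\kappa=\{(x,\ \eta_q-\xi_q+s\,dx_1):\ s\in\R,\ x_1=\kappa s\}\subset T^*\R^n .
\]
For $c\in\mathcal G$ near $c_q$, we look for a point $(x,\xi)$ of $c$ near $(0,\xi_q)$, and for $(x,\vartheta)\in\mathcal L_\kappa$ with $s$ small, such that $|\xi+\vartheta|=1$. We then let $K(c)$ be the great circle through $(x,\xi+\vartheta)$.

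When $\kappa=0$, the point $x$ is the transverse intersection of $c$ with $\{x_1=0\}$. The equation for $s$ is nondegenerate, because the first component of $\eta_q$ is near $1/\sqrt2$. By the implicit function theorem, $K$ is well defined near $c_q$ for small $\kappa$ and depends smoothly on the data. It satisfies $K(c_q)=O_qc_q$. It is symplectic, since $d\vartheta\wedge dx=0$ on $\mathcal L_\kappa$.

We claim that $dK=dO$ in the limit $q=\infty$, $\kappa=0$. This is a first order computation at the center of normal coordinates, so we may use Euclidean lines. Write points as $(x_1+ix_2,x'')$. Consider the line through $(ia,u)$ with direction $(e^{i(b-\pi/4)},w)$, where $a,b,u,w$ are small.

The map $O$ sends it to the line through $(-a,u)$ with direction $(e^{i(b+\pi/4)},w)$. To first order, this line meets $\{x_1=0\}$ at $(ia,u)$. The second component of the direction has increased by $\sqrt2\cos b=\sqrt2+O(b^2)$. Since $\eta_\infty-\xi_\infty=\sqrt2\,dx_2$, this agrees with $K$ to first order, as claimed.

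Thus $\psi:=O_q^{-1}K$ is a symplectic germ that fixes $c_q$. Its derivative there is $e^X$, where $X$ is a Hamiltonian matrix with $\|X\|\le\varepsilon$. We can make $\varepsilon>0$ as small as we like by taking $q$ large and $\kappa$ small.

\subsection{Realization by an admissible operator}
In this subsection, constants are independent of $q$, $\kappa$, $\varepsilon$ and $\delta$. In Darboux coordinates centered at $c_q$, the maps
\[
\psi_s(w)=e^{(s-1)X}s^{-1}\psi(sw),\qquad 0\le s\le1,
\]
form a smooth symplectic isotopy from the identity to $\psi$. Its Hamiltonian $h_s$ can be taken to vanish to second order at $0$, where its Hessian is $O(\varepsilon)$. Cut $h_s$ off to a ball of radius $\delta$. For small enough $\delta$,
\begin{equation}\label{e:h}
\|h_s\|_{C^j}\le C\varepsilon\delta^{2-j},\qquad 0\le j\le3,
\end{equation}
and the time-one map still equals $\psi$ near $c_q$.

Near the cone over the orbit $c_q$, choose an $\R/2\pi\Z$-valued function $\tau$, homogeneous of degree $0$, with $H_p\tau=1$ and $\tau(z_q,\xi_q)=0$. Take a smooth function $\beta$ that vanishes on $[-1,1]$ and equals $1$ on $[\pi-1,\pi+1]$. Put
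\[
b_s=\beta(\tau)\,p\,h_s,
\]
where $h_s$ is pulled back from $\mathcal G$. For small $\delta$, the $2q$ translates and reverses of the support of $b_s$ are disjoint. So $b_s$ extends to a $\gamma$-invariant function that is odd in $\xi$.

Its flow $\mathcal K_s$ is a homogeneous symplectic isotopy of $T^*M\setminus0$ that commutes with $\xi\mapsto-\xi$. The map $\mathcal K_1$ fixes the orbit $c_q$ pointwise and is the identity near $(z_q,\xi_q)$. Near $\Phi_{t_q}(z_q,\xi_q)$, it preserves $p$ and induces $\psi$ on great circles.

Let $p'=p\circ\mathcal K_1^{-1}$. This symbol is even, and its flow $\mathcal K_1\Phi_t\mathcal K_1^{-1}$ has minimal common period $2\pi$. To check convexity, write
\[
p'-p=\int_0^1\big(\beta'(\tau)\,p\,h_s\big)\circ\mathcal K_s\mathcal K_1^{-1}\,ds .
\]
By \eqref{e:h} and Gronwall's inequality, the maps $\mathcal K_s\mathcal K_1^{-1}$ have first derivatives $O(1)$ and second derivatives $O(\delta^{-1})$ on $\{\frac12\le p\le2\}$. Using \eqref{e:h} again, we get $\|p'-p\|_{C^2}\le C\varepsilon$ there. So $\partial_\xi^2(p'^2)>0$ when $\varepsilon$ is small.

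Let $\mathcal U$ be the time-one propagator of a self-adjoint quantization of $b_s$, and set
\[
A=\mathcal U\Big(-\Delta+\tfrac{(n-1)^2}4\Big)^{1/2}\mathcal U^* .
\]
By Egorov's theorem, $A$ is a classical operator with principal symbol $p'$. Its spectrum lies in $\Z+\frac{n-1}2$. Hence $A$ is admissible.

\subsection{Conclusion}
An orbit of $p'$ that starts near $(z_q,\xi_q)$ along a great circle $c$ comes back, at a time near $t_q$, along $O_q\psi(c)=K(c)$. Let $(x,\vartheta)\in\mathcal L_\kappa$ be near $(0,\eta_q-\xi_q)$. Then every $\xi$ near $\xi_q$ with
\begin{equation}\label{e:kick}
|\xi|=|\xi+\vartheta|=1
\end{equation}
starts a subperiodic loop at $x$, with final covector $\xi+\vartheta$.

Let $A_1$ be the operator obtained with $\kappa=0$. Let $H$ be a small neighborhood of $0$ in $\{x_1=0\}$. For $z\in H$, all unit covectors near $\xi_q$ start such a loop. So these loops have multiplicity $n-1$, and $H\subset E$.

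By Lemma~\ref{l:normal}, their length $t(z)$ satisfies
\[
dt=(\phi'_x+\phi'_y)|_{TH}=(\eta_q-\xi_q)|_{TH}\ne0 .
\]
Hence $t(z)/2\pi$ is irrational for almost every $z\in H$. At these points $\sum_{j<N}e^{ijt(z)}\ne0$ for every $N$, and Lemma~\ref{l:lower} gives the first bound in (a).

For the second bound, take $N=1$. The constant in Lemma~\ref{l:lower} is at least some $c_0>0$ on a subset of $H$ of positive outer measure. The $r/2$-neighborhood of that subset has volume at least $cr$, and on it $\liminf_\ell\|\sB_\ell\|_{z,r}\ge c_0$. Fatou's lemma completes the proof of (a).

Let $A_2$ be the operator obtained with a small $\kappa>0$. Now $\mathcal L_\kappa$ is a graph $x\mapsto\vartheta(x)$, and $0<|\vartheta(x)|<2$ near $x=0$. For each $z$ near $0$, the solutions of \eqref{e:kick} form an $(n-2)$-sphere that passes near $\xi_q$. This gives an $(n-2)$-dimensional family of loops at $z$. If $z\notin E$, their multiplicity is exactly $n-2$.

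By Proposition~\ref{p:loops}(i), the points near $0$ that lie outside $E$ form a nonempty open set $U$. Lemma~\ref{l:lower} with $N=1$ proves (b). \qed

\end{document}
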